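\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Nice Banach spaces and extreme operators]{Nice Banach spaces and extreme operators into spaces of continuous functions}
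\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An operator is called nice if its adjoint preserves the extreme points of the dual unit balls, and a Banach space is called nice if every extreme operator into it is nice. We prove that the only nice Banach spaces, real or complex, are the spaces $c_0(I)$. Every other space $X$ is the range of an extreme operator which is not nice and whose domain is an arbitrarily small renorming of $X$. We also settle the Blumenthal--Lindenstrauss--Phelps problem for metrizable range compacta: for a compact metric space $L$, all extreme operators from spaces $C(K)$ into $C(L)$ are nice if and only if the isolated points of $L$ are dense. In particular, there is an extreme operator from a real $C(K)$ space into $C[0,1]$ which is not a weighted composition operator.
\end{abstract}

\maketitle

\section{Introduction \& Preliminaries}

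By a theorem of Arens and Kelley, the extreme points of the dual unit ball of $C(K)$ are the unimodular multiples of the Dirac measures. In 1965, Blumenthal, Lindenstrauss and Phelps \cite{BLP} began to investigate how far this description survives when functionals are replaced by operators. This paper answers two questions in that line of research. Both ask for the range spaces into which all extreme operators are of the expected kind.

Banach spaces are nonzero and may be real or complex. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $\Lin(Y,X)$ for the space of bounded linear operators from $Y$ into $X$. The set of extreme points of $B_X$ is $\ext B_X$. Thus $x\in B_X$ is extreme exactly when $\|x\pm y\|\leq 1$ forces $y=0$. The following terminology goes back to Morris and Phelps \cite{MP}.

\begin{definition}
An operator $T\in\Lin(Y,X)$ is \emph{extreme} if $T\in\ext B_{\Lin(Y,X)}$. It is \emph{nice} if
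$$
T^*(\ext B_{X^*})\subseteq \ext B_{Y^*}.
$$
\end{definition}

Nice operators are extreme, by the Krein--Milman theorem. Cabrera-Serrano and Mena-Jurado singled out the range spaces for which the converse always holds.

\begin{definition}[\cite{CM15}]
A Banach space $X$ is \emph{nice} if, for every Banach space $Y$, every extreme operator from $Y$ into $X$ is nice.
\end{definition}

It is easy to check that $c_0(I)$ is nice for every nonempty set $I$. For real scalars, these are known to be the only nice spaces within several classes, among them the finite-dimensional spaces, the spaces $C_0(L)$ and the $G$-spaces \cite{CM15,CM17}. In \cite{CM20}, the spaces $c_0(I)$ are characterized among the nice spaces by conditions involving the Alfsen--Effros structure topology. These results leave open whether there is any other nice space.

In Section~\ref{sec:nice} we show that there is none: \emph{a real or complex Banach space is nice if and only if it is isometrically isomorphic to some $c_0(I)$.} Moreover, it is enough to test the definition on almost isometric isomorphisms, or on operators defined on Lipschitz-free spaces.

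The question changes when the domain, too, has to be a space of continuous functions. Let $K$ and $L$ be compact Hausdorff spaces. An operator $T\colon C(K)\longrightarrow C(L)$ is nice precisely when $Tf=\lambda\cdot(f\circ\pi)$ for a continuous map $\pi\colon L\longrightarrow K$ and a unimodular $\lambda\in C(L)$. For real scalars, every extreme operator from $C(K)$ into $C(L)$ is nice in each of the following cases:
\begin{enumerate}[(a)]
\item $K$ is metrizable (Blumenthal, Lindenstrauss and Phelps \cite{BLP});
\item $K$ is an Eberlein compactum and $L$ is metrizable (Amir and Lindenstrauss \cite{AL});
\item $K$ is scattered or $L$ is extremally disconnected (Sharir \cite{Sh72}).
\end{enumerate}
Sharir found counterexamples, first for complex scalars \cite{Sh76} and then for real scalars \cite{Sh77}. In the real examples, $K$ is an Eberlein compactum and $L$ is the dual ball of $C(K)$, which by (b) cannot be metrizable. A recent account of these results can be found in \cite[Section~4]{KMMPQ}. To the best of our knowledge, it has remained undecided whether the hypothesis on $K$ can be dropped from (b), even for $L=[0,1]$.

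In Section~\ref{sec:CK} we show that it cannot. In fact, \emph{a compact metric space $L$ has the property that all extreme operators from spaces $C(K)$ into $C(L)$ are nice if and only if its isolated points are dense.} The counterexamples are constructed in ZFC, and $K$ is separable. The main interest is in the real case, but the proof works for both fields.

We end the introduction with some standard background. For a pointed metric space $M$, let $\Lip(M,X)$ be the space of Lipschitz maps from $M$ into $X$ which vanish at the base point, normed by the Lipschitz constant. Let $\F(M)$ be the Lipschitz-free space over $M$ and $\delta\colon M\longrightarrow\F(M)$ the canonical embedding. For part (b) below see \cite{Weaver}.

\begin{lemma}\label{lem:background}
Let $K$ be a compact Hausdorff space, $M$ a pointed metric space and $X$ a Banach space.
\begin{enumerate}[\upshape (a)]
\item $\ext B_{C(K)^*}=\{\omega\delta_k\colon k\in K,\ |\omega|=1\}$, and this set is weak$^*$ closed.
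\item The map $T\longmapsto T\circ\delta$ is a linear isometry from $\Lin(\F(M),X)$ onto $\Lip(M,X)$.
\item If $\mu,\nu\in C(K)^*$, $\|\mu\|=1$ and $\|\mu\pm\nu\|\leq1$, then $\nu=h\mu$ for a Borel function $h\colon K\longrightarrow[-1,1]$ with $\int h\,d|\mu|=0$.
\end{enumerate}
\end{lemma}

To see (c), write $\nu=h\mu+\nu_s$ with $\nu_s$ singular to $\mu$. Then
$$
2\geq\int\bigl(|1+h|+|1-h|\bigr)\,d|\mu|+2\|\nu_s\|\geq 2+2\|\nu_s\|.
$$
So $\nu_s=0$ and $h\in[-1,1]$ almost everywhere. Finally, $\|\mu\pm\nu\|=1\pm\int h\,d|\mu|$.

\section{The classification of nice Banach spaces}\label{sec:nice}

The purpose of this section is to prove the following theorem.

\begin{theorem}\label{thm:nice}
For a real or complex Banach space $X$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $X$ is isometrically isomorphic to $c_0(I)$ for some set $I$.
\item $X$ is nice.
\item There is $\eps>0$ such that $\|T^*f\|=1$ whenever $f\in\ext B_{X^*}$ and $T$ is an extreme operator which is an isomorphism onto $X$ with $\|T^{-1}\|\leq1+\eps$.
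\item For every pointed metric space $M$, every extreme operator from $\F(M)$ into $X$ is nice.
\end{enumerate}
\end{theorem}

We shall treat one functional at a time.

\begin{definition}
We call $f\in S_{X^*}$ a \emph{coordinate functional} if there is $z\in X$ with $f(z)=1$ and
\begin{equation}\label{eq:coordinate}
\|x\|=\max\bigl\{\|x-f(x)z\|,\,|f(x)|\bigr\}\qquad(x\in X).
\end{equation}
\end{definition}

In other words, $X$ is the $\ell_\infty$-sum of $\ker f$ and the line spanned by $z$. By duality,
\begin{equation}\label{eq:dualsum}
\|g\|=\|g-g(z)f\|+|g(z)|\qquad(g\in X^*).
\end{equation}

Fix $f\in S_{X^*}$. For $0<r<1$, let $X_r$ be the space $X$ with the norm
$$
\|x\|_r=\max\bigl\{\|x\|,\ |f(x)|/r\bigr\},
$$
and let $J_r\colon X_r\longrightarrow X$ be the formal identity. Then
\begin{equation}\label{eq:Jr}
\|J_r\|\leq1,\qquad \|J_r^{-1}\|\leq 1/r,\qquad \|J_r^*f\|\leq r.
\end{equation}
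The idea of testing niceness on the formal identity from a renorming comes from the work of Cabrera-Serrano and Mena-Jurado cited above. The new point is that, in an arbitrary Banach space, only a coordinate functional can keep all the operators $J_r$ from being extreme.

\begin{prop}\label{prop:Jr}
If $f\in S_{X^*}$ is not a coordinate functional, then there is $r_0\in(0,1)$ such that $J_r$ is an extreme point of the unit ball of $\Lip(X_r,X)$ for every $r\in[r_0,1)$. In particular, $J_r$ is an extreme operator for these $r$.
\end{prop}

The proof rests on two lemmas. Put
\begin{align*}
\Omega_r&=\{x\in X\colon |f(x)|<r\|x\|\},\\
\Gamma_r&=\{g\in\ext B_{X^*}\colon g(x)=\|x\|\text{ for some }x\in\Omega_r\},\\
N_r&=\{z\in X\colon g(z)=0\text{ for every }g\in\Gamma_r\}.
\end{align*}
The set $\Omega_r$ is open, and the norms $\|\cdot\|$ and $\|\cdot\|_r$ agree on it. The set $\Gamma_r$ is stable under multiplication by unimodular scalars. By the Krein--Milman theorem, for each $x\in\Omega_r$ there is $g\in\Gamma_r$ with $g(x)=\|x\|$. The subspaces $N_r$ decrease as $r$ increases.

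\begin{lemma}\label{lem:range}
If $G\in\Lip(X_r,X)$ and both maps $J_r\pm G$ are $1$-Lipschitz, then $G(X)\subseteq N_r$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma_r$, and take $x\in\Omega_r$ with $g(x)=\|x\|=\|x\|_r$. We first show that $g$ is an extreme point of the larger ball $B_{X_r^*}$. Suppose that $g\pm h\in B_{X_r^*}$. Evaluating at $x$ gives $h(x)=0$. Hence the two convex functions
$$
y\longmapsto\|y\|-\re(g\pm h)(y)
$$
vanish at $x$. They are nonnegative on the neighborhood $\Omega_r$ of $x$, where the two norms agree. A local minimum of a convex function is global, so they are nonnegative on all of $X$. This means that $g\pm h\in B_{X^*}$, and therefore $h=0$.

Now let $\varphi=\re g\circ G$. The hypothesis says that $\|v\pm(G(w+v)-G(w))\|\leq\|v\|_r$, whence
$$
|\varphi(w+v)-\varphi(w)|\leq\|v\|_r-|\re g(v)|\qquad(v,w\in X).
$$
The formula
$$
p(v)=\sup\left\{\frac{\varphi(w+tv)-\varphi(w)}{t}\colon w\in X,\ t>0\right\}
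$$
defines a sublinear functional with $p(v)\leq\|v\|_r-|\re g(v)|$. Let $h$ be a linear functional with $\re h\leq p$. Using both $v$ and $-v$ we get $|\re h(v)|+|\re g(v)|\leq\|v\|_r$. So $g\pm h\in B_{X_r^*}$, and $h=0$ by the first paragraph. By the Hahn--Banach theorem, $p$ is the pointwise maximum of the real-linear functionals below it, so $p=0$. Thus $\varphi$ is constant, and $\varphi=\varphi(0)=0$.

We have shown that $\re g\circ G=0$ for every $g\in\Gamma_r$. As $\Gamma_r$ is stable under unimodular multiples, $g\circ G=0$ for every $g\in\Gamma_r$.
\end{proof}

\begin{lemma}\label{lem:cylinder}
If $N_r\neq\{0\}$ for every $r\in(0,1)$, then $f$ is a coordinate functional.
\end{lemma}

\begin{proof}
Let $z\in N_r$ and $x\in\Omega_r$. Applying a functional $g\in\Gamma_r$ with $g(x)=\|x\|$, we see that
\begin{equation}\label{eq:orth}
\|x+\lambda z\|\geq\|x\|\qquad\text{for every scalar }\lambda.
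\end{equation}
In particular $z\notin\Omega_r$, since otherwise we could take $x=z$ and $\lambda=-1$. Thus $|f(z)|\geq r\|z\|$ for all $z\in N_r$. It follows that $f$ is injective on $N_r$, so $N_r$ is one-dimensional. Being nested, all the spaces $N_r$ coincide. They are spanned by a single vector $z$ with $f(z)=1$, and letting $r\to1$ gives $\|z\|=1$. Inequality \eqref{eq:orth} now holds for this $z$ and every $x$ with $|f(x)|<\|x\|$.

Let $y\in\ker f$ and $|\lambda|<\|y\|$. By \eqref{eq:orth} with $x=y$,
$$
\|y+\lambda z\|\geq\|y\|>|\lambda|=|f(y+\lambda z)|.
$$
So \eqref{eq:orth} also applies with $x=y+\lambda z$, and it gives $\|y\|\geq\|y+\lambda z\|$. By continuity, $\|y+\lambda z\|=\|y\|$ whenever $|\lambda|\leq\|y\|$. If instead $|\lambda|>\|y\|$, then
$$
|\lambda|=|f(y+\lambda z)|\leq\|y+\lambda z\|\leq\Bigl\|y+\|y\|\tfrac{\lambda}{|\lambda|}z\Bigr\|+|\lambda|-\|y\|=|\lambda|.
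$$
This proves \eqref{eq:coordinate}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Jr}]
By Lemma~\ref{lem:cylinder}, $N_{r_0}=\{0\}$ for some $r_0$. Then $N_r=\{0\}$ for $r_0\leq r<1$, and Lemma~\ref{lem:range} shows that $J_r$ is extreme.
\end{proof}

We can now assemble the coordinates.

\begin{proof}[Proof of Theorem \ref{thm:nice}]
(i)$\Rightarrow$(ii). This is the known implication. Let $T\colon Y\longrightarrow c_0(I)$ be extreme, and let $e_i$, $e_i^*$ be the canonical vectors and functionals. If $\|T^*e_i^*\pm y^*\|\leq1$, then the operators $y\longmapsto Ty\pm y^*(y)e_i$ have norm at most one, so $y^*=0$. Since the extreme points of the dual ball of $c_0(I)$ are the unimodular multiples of the $e_i^*$, the operator $T$ is nice.

Clearly (ii) implies both (iii) and (iv).

Suppose that some $f\in\ext B_{X^*}$ is not a coordinate functional. By Proposition~\ref{prop:Jr} and \eqref{eq:Jr}, the operators $J_r$ with $r$ close to $1$ show that (iii) fails. By Lemma~\ref{lem:background}.(b), the linearization $T\colon\F(X_r)\longrightarrow X$ of such a $J_r$ is extreme. The norm of $T^*f$ is the Lipschitz constant of $f$ on $X_r$, which is at most $r$. So (iv) fails as well.

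It therefore remains to prove (i) under the assumption that every $f\in\ext B_{X^*}$ is a coordinate functional. Let $\{f_i\colon i\in I\}$ contain exactly one unimodular multiple of each point of $\ext B_{X^*}$, and let $z_i$ correspond to $f_i$ as in \eqref{eq:coordinate}. For $j\neq i$ we have
$$
f_j=\bigl(f_j-f_j(z_i)f_i\bigr)+f_j(z_i)f_i,
$$
and the norms of the two summands add up to $1$ by \eqref{eq:dualsum}. As $f_j$ is extreme and is not a multiple of $f_i$, we get $f_j(z_i)=0$. Since $\|x\|=\sup_i|f_i(x)|$ for all $x\in X$, the closed linear span $Z$ of $\{z_i\colon i\in I\}$ is isometrically isomorphic to $c_0(I)$.

Assume that $Z\neq X$, and let $g$ be an extreme point of the weak$^*$ compact ball $B_{Z^\perp}$. Then $\|g\|=1$. If $h\in X^*$ and $\|g\pm h\|\leq1$, then \eqref{eq:dualsum} gives
$$
\bigl\|g\pm\bigl(h-h(z_i)f_i\bigr)\bigr\|\leq1-|h(z_i)|\qquad(i\in I).
$$
Averaging over the two signs yields $h(z_i)=0$ for every $i$. So $h\in Z^\perp$, and hence $h=0$. Thus $g\in\ext B_{X^*}$, and $g$ is a unimodular multiple of some $f_i$. This contradicts $g(z_i)=0$.
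\end{proof}

The argument also gives a local version of the theorem.

\begin{cor}
A functional $f\in S_{X^*}$ is a coordinate functional if and only if $T^*f\in\ext B_{Y^*}$ for every Banach space $Y$ and every extreme operator $T\colon Y\longrightarrow X$.
\end{cor}

\begin{proof}
If \eqref{eq:coordinate} holds, $T$ is extreme and $\|T^*f\pm y^*\|\leq1$, then the operators $y\longmapsto Ty\pm y^*(y)z$ have norm at most one, so $y^*=0$. The converse follows from Proposition~\ref{prop:Jr} and \eqref{eq:Jr}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:Jr} concerns the identity between two different norms. For a single norm, the extremality of the identity among the nonexpansive self-maps of the ball was studied in \cite{BDP} and proved for all Banach spaces in \cite[Appendix~A]{Kurik}.
\end{remark}

\section{Extreme operators into \texorpdfstring{$C(L)$}{C(L)} for metrizable \texorpdfstring{$L$}{L}}\label{sec:CK}

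By Theorem~\ref{thm:nice}, the space $C(L)$ is nice only when $L$ is finite. If the domains are restricted to spaces of continuous functions, the answer is as follows.

\begin{theorem}\label{thm:CK}
Let $L$ be a compact metric space. For real or complex scalars, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item The isolated points of $L$ are dense in $L$.
\item For every compact Hausdorff space $K$, every extreme operator from $C(K)$ into $C(L)$ is nice.
\item The same holds for every separable compact Hausdorff space $K$.
\end{enumerate}
Moreover, if $L$ has no isolated points, then there are a separable compact Hausdorff space $K$ and an extreme operator $T\colon C(K)\longrightarrow C(L)$ such that $T^*\delta_t\notin\ext B_{C(K)^*}$ for every $t\in L$.
\end{theorem}

We need two lemmas. The first produces a weak$^*$ convergent family of measures, indexed by the binary tree, along which a perturbation can be forced to vanish. The second places copies of this family densely in $L$.

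Let $\Delta$ be the Cantor set with its usual metric, and let $B$ be the set of real Borel measures on $\Delta$ of norm at most one. Enumerate the clopen subsets of $\Delta$ as $C_1=\Delta,C_2,C_3,\dots$ and put
$$
\rho(\sigma)=\sum_{j=1}^\infty2^{-j}|\sigma(C_j)|.
$$
This is a norm which induces the weak$^*$ topology on $B$, so $(B,\rho)$ is compact. We call a measure \emph{elementary} if it has the form
\begin{equation}\label{eq:elementary}
\sigma=\frac1{n+2}\sum_{j=1}^n\eps_j\delta_{p_j},
\end{equation}
where $n\geq1$, $\eps_j\in\{-1,1\}$ and $p_1,\dots,p_n\in\Delta$ are distinct. Note that $\|\sigma\|<1$.

Elementary measures are dense in $(B,\rho)$. Indeed, rational convex combinations of the measures $\pm\delta_p$ are dense. Each of them can be written as $\frac1n\sum_{j=1}^n\eps_j\delta_{p_j}$ with $n$ as large as we wish, if repetitions are allowed. We then move the points slightly to make them distinct, and replace $\frac1n$ by $\frac1{n+2}$.

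Let $\Tr$ be the set of finite sequences of zeros and ones, including the empty one. The length of $u\in\Tr$ is $|u|$, and its two immediate successors are $u0$ and $u1$. For $s\in\{0,1\}^\N$ and $k\geq0$, we write $s|k$ for the initial segment of $s$ of length $k$.

\begin{lemma}\label{lem:tree}
Let $\sigma$ be an elementary measure and let $\eta>0$. There are measures $\sigma_u\in B$ and clopen sets $E_{u0},E_{u1}\subseteq\Delta$, for $u\in\Tr$, with the following properties.
\begin{enumerate}[\upshape (a)]
\item $\|\sigma_u\|=1$ and $\rho(\sigma_u-\sigma)<2^{-|u|}\eta$.
\item $E_{u0}$ and $E_{u1}$ have diameter less than $2^{-|u|}$, and $\sigma_u(E_{u0})=\sigma_u(E_{u1})=0$.
\item Suppose that the measures $\tau_u$ satisfy $\|\sigma_u\pm\tau_u\|\leq1$ and converge weak$^*$ to $\tau$ as $|u|\to\infty$. If
$$
\lim_{k\to\infty}\tau_{s|k}\bigl(E_{s|(k+1)}\bigr)=0\qquad\text{for every }s\in\{0,1\}^\N,
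$$
then $\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma$ as in \eqref{eq:elementary}. For $u\in\Tr$, let $i(u)\in\{1,\dots,n\}$ be congruent to $|u|$ modulo $n$. Choose distinct points $q_u,r_u\in\Delta\setminus\{p_1,\dots,p_n\}$ so close to $p_{i(u)}$ that $\{p_{i(u)},q_u,r_u\}$ has diameter less than $2^{-|u|}$ and $\rho(\delta_{q_u}-\delta_{r_u})<2^{-|u|}\eta$. Put
$$
\sigma_u=\sigma+\frac{\eps_{i(u)}}{n+2}\bigl(\delta_{q_u}-\delta_{r_u}\bigr),
$$
and choose clopen sets of diameter less than $2^{-|u|}$ such that
$$
E_{u0}\cap\supp\sigma_u=\{p_{i(u)},r_u\},\qquad E_{u1}\cap\supp\sigma_u=\{q_u,r_u\}.
$$
Then (a) and (b) hold.

Let $\tau_u$ and $\tau$ be as in (c). By Lemma~\ref{lem:background}.(c), $\tau_u=h_u\sigma_u$, where
\begin{equation}\label{eq:meanzero}
\sum_{j=1}^nh_u(p_j)+h_u(q_u)+h_u(r_u)=0.
\end{equation}
Observe that
$$
|\tau_u(E_{u0})|=\frac{|h_u(p_{i(u)})-h_u(r_u)|}{n+2},\qquad
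|\tau_u(E_{u1})|=\frac{|h_u(q_u)-h_u(r_u)|}{n+2}.
$$
Define $s\in\{0,1\}^\N$ recursively: having found $u=s|k$, let $s|(k+1)$ be a successor $v\in\{u0,u1\}$ for which $|\tau_u(E_v)|$ is largest. From now on $u=s|k$ and $k\to\infty$. By hypothesis the larger of the two quantities above tends to zero, so
\begin{equation}\label{eq:equalize}
h_u(p_{i(u)})-h_u(r_u)\longrightarrow0,\qquad h_u(q_u)-h_u(r_u)\longrightarrow0.
\end{equation}

Take disjoint clopen neighborhoods $D_1,\dots,D_n$ of $p_1,\dots,p_n$. For large $k$, both $q_u$ and $r_u$ lie in $D_{i(u)}$. Hence $(n+2)\eps_j\tau_u(D_j)-h_u(p_j)$ equals either $0$ or $h_u(q_u)-h_u(r_u)$. By \eqref{eq:equalize},
$$
h_u(p_j)\longrightarrow a_j:=(n+2)\eps_j\tau(D_j)\qquad(1\leq j\leq n).
$$
The index $i(u)$ takes each value in $\{1,\dots,n\}$ infinitely often. So \eqref{eq:meanzero} and \eqref{eq:equalize} give
$$
\sum_{j=1}^na_j+2a_i=0\qquad(1\leq i\leq n).
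$$
Adding these equations we get $\sum_ja_j=0$, and then $a_i=0$ for every $i$. Using \eqref{eq:equalize} once more, we conclude that $\|\tau_{s|k}\|\longrightarrow0$. Hence $\tau=0$.
\end{proof}

\begin{lemma}\label{lem:family}
Let $L$ be a compact metric space, let $U\subseteq L$ be a nonempty open set without isolated points, and let $\sigma^0\in B$. There are a continuous map $t\longmapsto\mu_t$ from $L$ into $(B,\rho)$, distinct points $t_m\in U$, and closed balls $Q_{m,u}\subseteq U\setminus\{t_m\}$ of positive radius with centers $t_{m,u}$, for $m\in\N$ and $u\in\Tr$, such that:
\begin{enumerate}[\upshape (a)]
\item The set $\{t_m\colon m\in\N\}$ is dense in $U$.
\item For each $m$, the balls $Q_{m,u}$ are pairwise disjoint, and every neighborhood of $t_m$ contains all but finitely many of them.
\item For each $m$, the measure $\sigma=\mu_{t_m}$ is elementary. The measures $\sigma_u=\mu_{t_{m,u}}$, together with suitable clopen sets $E_{m,u0}$ and $E_{m,u1}$, satisfy the conclusions of Lemma~\ref{lem:tree} for some $\eta>0$.
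\item $\mu_t=\sigma^0$ for $t\notin U$, and $\rho(\mu_t-\sigma^0)\leq1/4$ for all $t\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(V_m)_{m\geq1}$ be a base of nonempty open sets for $U$. Each $V_m$ is uncountable, by the Baire category theorem. We construct continuous maps $\mu^m\colon L\longrightarrow B$ and increasing closed sets $F_m\subseteq L$ with $F_m\cap U$ countable. We start with $\mu^0\equiv\sigma^0$ and $F_0=L\setminus U$.

Given $\mu^{m-1}$ and $F_{m-1}$, put $\eta=2^{-m-3}$ and pick $t_m\in V_m\setminus F_{m-1}$. Choose an elementary measure $\sigma$ and an open neighborhood $W\subseteq V_m\setminus F_{m-1}$ of $t_m$ such that
$$
\rho(\mu^{m-1}_t-\sigma)<\eta\qquad(t\in W).
$$
Apply Lemma~\ref{lem:tree} to $\sigma$ and $\eta$, obtaining measures $\sigma_u$ and sets $E_{m,u0},E_{m,u1}$. Since $t_m$ is not isolated, there are closed balls $Q_{m,u}\subseteq W\setminus\{t_m\}$, with centers $t_{m,u}$, which satisfy (b). The set $H=\{t_m\}\cup\{t_{m,u}\colon u\in\Tr\}$ is countable and compact.

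Take continuous functions $\psi_u,\theta\colon L\longrightarrow[0,1]$ such that $\psi_u(t_{m,u})=1$, $\psi_u=0$ off $Q_{m,u}$, $\theta=1$ on $H$ and $\theta=0$ off $W$. Define
$$
\lambda_t=\sigma+\sum_{u\in\Tr}\psi_u(t)(\sigma_u-\sigma),\qquad
\mu^m_t=(1-\theta(t))\mu^{m-1}_t+\theta(t)\lambda_t,
$$
and $F_m=F_{m-1}\cup H$. For each $t$, at most one term of the series is nonzero. Hence $\lambda_t\in B$, $\rho(\lambda_t-\sigma)<\eta$, and the series converges uniformly with respect to $\rho$ by Lemma~\ref{lem:tree}.(a). So $\mu^m$ is a continuous map into $B$. It agrees with $\mu^{m-1}$ on $F_{m-1}$, takes the value $\sigma$ at $t_m$ and the value $\sigma_u$ at $t_{m,u}$, and satisfies
$$
\rho(\mu^m_t-\mu^{m-1}_t)\leq2\eta=2^{-m-2}\qquad(t\in L).
$$
The maps $\mu^m$ therefore converge uniformly to a continuous map $\mu$ which agrees with $\mu^m$ on $F_m$ for every $m$. Properties (a)--(d) follow.
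\end{proof}

We now build $K$ by adjoining one function for each branch of each tree.

\begin{proof}[Proof of Theorem \ref{thm:CK}]
(i)$\Rightarrow$(ii). Let $T$ be extreme and let $t\in L$ be isolated. If $\|T^*\delta_t\pm\nu\|\leq1$, then the operators $f\longmapsto Tf\pm\nu(f)\chi_{\{t\}}$ have norm at most one, so $\nu=0$. Thus $T^*\delta_t\in\ext B_{C(K)^*}$ for a dense set of points $t$. By Lemma~\ref{lem:background}.(a), this holds for every $t\in L$, and $T$ is nice.

The implication (ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Suppose that (i) fails, and let $U\neq\emptyset$ be the complement of the closure of the set of isolated points. Let $\sigma^0=0$ if $U=L$, and let $\sigma^0$ be a Dirac measure otherwise. Apply Lemma~\ref{lem:family}. We construct an extreme operator which is not nice in four steps.

\medskip
\noindent\emph{Step 1: the space $K$.} By Lemma~\ref{lem:tree}.(b) and the continuity of $\mu$, there are continuous functions $\varphi_{m,u}\colon L\longrightarrow[0,1]$ such that $\varphi_{m,u}(t_{m,u})=1$, $\varphi_{m,u}=0$ off $Q_{m,u}$, and
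\begin{equation}\label{eq:small}
\varphi_{m,u}(t)\neq0\quad\Longrightarrow\quad|\mu_t(E_{m,u0})|+|\mu_t(E_{m,u1})|<2^{-|u|}.
\end{equation}
For $m\in\N$ and $s\in\{0,1\}^\N$, define $f_{m,s}\colon L\times\Delta\longrightarrow[0,1]$ by
$$
f_{m,s}(t,z)=\sum_{k=0}^\infty\varphi_{m,s|k}(t)\,\chi_{E_{m,s|(k+1)}}(z).
$$
For each $t$, at most one term is nonzero. So every section $f_{m,s}(t,\cdot)$ is continuous, and $f_{m,s}(t_m,\cdot)=0$. By Lemma~\ref{lem:family}.(b), $f_{m,s}$ is continuous on $(L\setminus\{t_m\})\times\Delta$.

Let $\Alg$ be the closed subalgebra of $\ell_\infty(L\times\Delta)$ generated by $C(L\times\Delta)$ and all the functions $f_{m,s}$. It is unital and closed under conjugation. Hence $\Alg=C(K)$ isometrically, where $K$ is the weak$^*$ closure in $\Alg^*$ of the evaluations at points of $L\times\Delta$. Every $F\in\Alg$ has continuous sections $F(t,\cdot)$. So, for each $t\in L$, the map $e_t$ which sends $z$ to the evaluation at $(t,z)$ is a homeomorphic embedding of $\Delta$ into $K$.

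Every $F\in\Alg$ is also continuous at each point $(t,z)$ with $t\notin\{t_m\colon m\in\N\}$. Take countable dense sets $L_0\subseteq L$ and $\Delta_0\subseteq\Delta$, with $t_m\in L_0$ for all $m$. A function in $\Alg$ which vanishes on $L_0\times\Delta_0$ is then zero. Therefore $K$ is separable.

\medskip
\noindent\emph{Step 2: the operator $T$.} Define a contraction $T\colon\Alg\longrightarrow\ell_\infty(L)$ by
$$
TF(t)=\int_\Delta F(t,z)\,d\mu_t(z).
$$
We claim that $T(\Alg)\subseteq C(L)$. It suffices to consider a product $F$ of a member of $C(L\times\Delta)$ and finitely many functions $f_{m,s}$. Fix $t\in L$. Write $F=GP$, where $P$ is the product of those factors $f_{m,s}$ for which $t_m=t$, and $G$ is the product of the remaining factors. Then $G$ is uniformly continuous on $O\times\Delta$ for some compact neighborhood $O$ of $t$. If $P$ has no factors, the continuity of $TF$ at $t$ follows from the weak$^*$ continuity of $\mu$.

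Otherwise, $t=t_m$ for a unique $m$, and $TF(t)=0$. Suppose that $P$ contains factors $f_{m,s}$ and $f_{m,s'}$ with $s\neq s'$. Then $P(t',\cdot)=0$ unless $t'\in Q_{m,u}$ for one of the finitely many common initial segments $u$ of $s$ and $s'$. So $TF$ vanishes near $t$.

There remains the case $P=f_{m,s}^{\,l}$ with $l\geq1$. If $t'\in O$ and $TF(t')\neq0$, then $\varphi_{m,s|k}(t')\neq0$ for exactly one $k$, and $k\to\infty$ as such points $t'$ tend to $t$. With $E=E_{m,s|(k+1)}$, it follows from \eqref{eq:small} that
$$
|TF(t')|\leq\Bigl|\int_EG(t',z)\,d\mu_{t'}(z)\Bigr|
\leq2^{-k}\|G\|_\infty+\sup_{z,z'\in E}|G(t',z)-G(t',z')|.
$$
The right-hand side tends to zero, because $E$ has diameter less than $2^{-k}$. This proves the claim.

Thus $T\colon C(K)\longrightarrow C(L)$ is a contraction, and $T^*\delta_t$ is the image of $\mu_t$ under $e_t$. In particular, $\|T^*\delta_t\|=\|\mu_t\|$.

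\medskip
\noindent\emph{Step 3: $T$ is extreme.} Let $S\in\Lin(C(K),C(L))$ satisfy $\|T\pm S\|\leq1$. At the point $t=t_{m,u}$ we have $\|T^*\delta_t\|=1$. By Lemma~\ref{lem:background}.(c), the measure $S^*\delta_t$ has a real density with respect to $T^*\delta_t$, so it is carried by $e_t(\Delta)$. Hence there are real measures $\tau_{m,u}$ on $\Delta$ such that $\|\mu_{t_{m,u}}\pm\tau_{m,u}\|\leq1$ and
\begin{equation}\label{eq:S}
SF(t_{m,u})=\int_\Delta F(t_{m,u},z)\,d\tau_{m,u}(z)\qquad(F\in\Alg).
\end{equation}
Regard each $g\in C(\Delta)$ as a function on $L\times\Delta$ which does not depend on the first variable. Fix $m$. Since $Sg$ is continuous, \eqref{eq:S} shows that $\tau_{m,u}$ converges weak$^*$, as $|u|\to\infty$, to the measure $\tau_m$ given by $\tau_m(g)=Sg(t_m)$.

Next, for $s\in\{0,1\}^\N$, formula \eqref{eq:S} gives
$$
Sf_{m,s}(t_{m,u})=
\begin{cases}
\tau_{m,s|k}\bigl(E_{m,s|(k+1)}\bigr)&\text{if }u=s|k\text{ for some }k,\\
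0&\text{otherwise.}
\end{cases}
$$
The function $Sf_{m,s}$ is continuous at $t_m$. Letting $|u|\to\infty$ through nodes which are not initial segments of $s$, we find that $Sf_{m,s}(t_m)=0$. Letting $|u|\to\infty$ along $s$, we then obtain
$$
\lim_{k\to\infty}\tau_{m,s|k}\bigl(E_{m,s|(k+1)}\bigr)=0.
$$
As $s$ is arbitrary, Lemma~\ref{lem:tree}.(c) yields $\tau_m=0$.

So, for every $g\in C(\Delta)$, the function $Sg$ vanishes at all the points $t_m$, and hence on $U$. By \eqref{eq:S}, all the measures $\tau_{m,u}$ are zero. By \eqref{eq:S} again, for every $F\in\Alg$ the function $SF$ vanishes at all the points $t_{m,u}$. These points are dense in $U$, so $SF=0$ on $U$. If $t\in L\setminus U$, then $T^*\delta_t$ is a Dirac measure, and so $S^*\delta_t=0$. We conclude that $S=0$.

\medskip
\noindent\emph{Step 4: $T$ is not nice.} Since $\mu_{t_m}$ is elementary, $\|T^*\delta_{t_m}\|<1$. So $T$ is not nice, and (iii) fails.

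Finally, if $L$ has no isolated points, then $U=L$ and $\sigma^0=0$. By Lemma~\ref{lem:family}.(d),
$$
|(T^*\delta_t)(1)|=|\mu_t(\Delta)|\leq2\rho(\mu_t)\leq\tfrac12\qquad(t\in L).
$$
Hence no $T^*\delta_t$ is a unimodular multiple of a Dirac measure, which proves the last assertion.
\end{proof}

We record the most classical case.

\begin{cor}
There are a separable compact Hausdorff space $K$ and an extreme operator from the real space $C(K)$ into the real space $C[0,1]$ which is not a weighted composition operator.
\end{cor}

Indeed, the adjoint of a weighted composition operator sends each $\delta_t$ to a multiple of a Dirac measure, whereas $T^*\delta_{t_{m,u}}$ has at least three atoms. So the Eberlein hypothesis cannot be removed from the theorem of Amir and Lindenstrauss. Likewise, metrizability of $K$ cannot be weakened to separability in the theorem of Blumenthal, Lindenstrauss and Phelps, even when $L=[0,1]$.

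\begin{remark}
The branch used in Lemma~\ref{lem:tree}.(c) depends on the perturbation, which is why $\Alg$ has to contain a function for every branch. In the real case, countably many functions could not suffice: $K$ would then be metrizable, and \cite{BLP} would apply. Some hypothesis on $L$ is also needed in Theorem~\ref{thm:CK}. By \cite{Sh72}, an extremally disconnected compact space without isolated points satisfies (ii), although it fails (i).
\end{remark}

\end{document}
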